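# A short proof of the maximal and square function characterisations of the flag Hardy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Han, Lee, Li and Wick that the flag square function, area function, radial maximal function and non-tangential maximal function have equivalent $L^1$ norms. Beyond elementary real and Fourier analysis, the proof uses only the scalar Hardy–Littlewood maximal theorem. It works in $L^p$ for all $0<p<2$.

## 1. The theorem and its background

Let $d=n+m$, $V_1=\mathbb R^d$, $V_2=\{0\}\times\mathbb R^m\subset\mathbb R^d$ and $V=V_1\times V_2$. For $\tau=(t,s)\in(0,\infty)^2$, $v=(v_1,v_2)\in V$ and $\theta\in L^1(V)$, put
$$\tau v=tv_1+sv_2\in\mathbb R^d,\qquad \theta_\tau h(z)=\int_V\theta(v)\,h(z-\tau v)\,dv,\qquad d\nu(\tau)=\frac{dt\,ds}{ts}.$$
Let $B=\{v:|v_1|\le1,\ |v_2|\le1\}$ and $A_\tau=(1_B)_\tau$.

A *kernel* is a function $\theta(v)=\theta^1(v_1)\theta^2(v_2)$ with $\theta^i\in\mathcal S(V_i)$. It is *normalised* if $\int\theta^1=\int\theta^2=1$. For a kernel, $\theta_\tau h$ is exactly the flag convolution $\theta_{t,s}*h$ of [HLLW]. The operator $\theta_\tau$ is the product of the commuting operators $\theta^1_t$ and $\theta^2_s$, where
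$$\theta^i_th(z)=\int_{V_i}\theta^i(v)h(z-tv)\,dv.$$
Its symbol is $\widehat{\theta^1}(t\xi)\widehat{\theta^2}(s\xi')$. Here $\xi'$ is the projection of $\xi$ on $V_2$, and $\hat h(\xi)=\int h(z)e^{-\mathrm iz\cdot\xi}dz$.

Fix a normalised kernel $\phi$. Fix also a kernel $\psi$ such that, for some $L\ge2$ and $i=1,2$,
$$\operatorname{supp}\widehat{\psi^i}\subset\{1/L\le|\xi|\le L\},\qquad \int_0^\infty|\widehat{\psi^i}(t\xi)|^2\frac{dt}t=1\quad(\xi\ne0).$$
The four functions of [HLLW] are
$$g_Ff=\Big(\int|\psi_\tau f|^2d\nu\Big)^{1/2},\qquad S_Ff=\Big(\int A_\tau(|\psi_\tau f|^2)\,d\nu\Big)^{1/2},$$
$$M^+_\phi f=\sup_\tau|\phi_\tau f|,\qquad M^*_\phi f(z)=\sup_\tau\ \sup_{|x|\le t,\ |y|\le t+s}|\phi_\tau f(z-(x,y))|.$$

**Theorem.** *Let $0<p<2$. For every $f\in L^1(\mathbb R^{n+m})$,*
$$\|g_Ff\|_p\approx\|S_Ff\|_p\approx\|M^*_\phi f\|_p\approx\|M^+_\phi f\|_p .$$
*Infinite values are allowed, and the constants depend only on $n,m,p,\phi,\psi$.*

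The case $p=1$ is the main theorem of [HLLW], Theorem 1.6 there.

### Earlier work

The one-parameter theorem is due to Fefferman and Stein [FS]. The product theorem is due to Gundy and Stein [GS] and Merryfield [Me]. The flag structure comes from Müller, Ricci and Stein [MRS], and its square function theory was developed by Han, Lu and Sawyer [HLS].

The proof in [HLLW] compares kernels through discrete reproducing formulae on flag test function spaces. It bounds square functions by maximal functions by quoting Merryfield's lemma. For the converse it passes through finite propagation speed, an atomic decomposition, Journé's covering lemma, Riesz transforms and conjugate harmonic functions.

The closest later treatments I know are [CCLLO], for flags on Heisenberg groups, and [CFLY], for products of stratified groups. As I recall them, they replace Merryfield's lemma by an argument with cut-off Poisson integrals, and they retain atoms and a Journé-type lemma. I had no access to the literature, so attributions beyond [HLLW] are from memory.

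### What is new

The contribution is the proof, which rests on three short lemmas.

1. **Square functions control maximal functions directly.** A two-parameter maximal truncation estimate (Lemma 7), proved by Cauchy–Schwarz and Plancherel, replaces the whole route through atoms, covering lemmas and Riesz transforms.
2. **The converse takes one integration by parts.** Lemma 5 is a heat equation form of Merryfield's lemma, proved in full and arranged so that it can simply be applied twice.
3. **One pointwise inequality makes every change of kernel.** Lemma 3 replaces the discrete reproducing formulae and test function spaces. Because it is written in the variable $v\in V$, the cases $s\le t$ and $s>t$ are never separated.

The range $p<1$, left to the reader in [HLLW], comes at no extra cost for $f\in L^1$.

Several devices are borrowed. Lemma 1 is a duality argument of Stein, and Lemma 2 is the distribution function argument of [FS]. Lemma 3 adapts the method of Peetre, Strömberg–Torchinsky [ST] and Rychkov [Ry], and uses the expansion in [St, III.1.3]. The cut-off in Lemma 5 is Merryfield's. Section 5 uses Calderón's truncated reproducing formula [Ca], Cotlar's idea of comparing truncations with averages, and a localisation like Brossard's for two-parameter martingales [Br].

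## 2. Notation and two standard lemmas

Put
$$r=p/2<1,\qquad N=(d+1)/r,\qquad \langle v\rangle=(1+|v_1|)(1+|v_2|),\qquad K(v)=\langle v\rangle^{-d-1}.$$
Note that $\langle v+w\rangle\le\langle v\rangle\langle w\rangle$. Define
$$P_\tau h(z)=\sup_{v\in V}\frac{|h(z-\tau v)|}{\langle v\rangle^{N}},\qquad \mathcal N_\theta f=\sup_\tau P_\tau\theta_\tau f,\qquad M^{\rm dy}_\phi f=\sup_{\tau\in(2^{\mathbb Z})^2}|\phi_\tau f|.$$

Let $M_i$ be the Hardy–Littlewood maximal operator along $V_i$. Then $\mathcal M=M_1M_2$ is bounded on $L^q(\mathbb R^d)$ for $q>1$. Both factors of $K$ are integrable and radially decreasing, which gives the first of the following bounds. The second is immediate.
$$K_\tau|h|\lesssim\mathcal Mh,\qquad |h(z-\tau v)|\le4^NP_\tau h(z)\quad(v\in B).\tag{1}$$

For a family $(F_\tau)$ of functions on $\mathbb R^d$, write
$$[F_\tau]=\Big\|\Big(\int|F_\tau|^2d\nu\Big)^{1/2}\Big\|_p .$$

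**Lemma 1.** *If $|G_\tau|^r\le\sum_jc_jK_\tau(|F^j_\tau|^r)$ for all $\tau$, with $c_j\ge0$, then $[G_\tau]^r\lesssim\sum_jc_j[F^j_\tau]^r$.*

*Proof.* Let $q=2/r>2$. Then $[F_\tau]^r$ is the norm of $|F_\tau|^r$ in $L^2(dz;L^q(d\nu))$. So it suffices to show that $(F_\tau)\mapsto(K_\tau F_\tau)$ is bounded on this space. Each $K_\tau$ is symmetric, so by duality we may replace $q$ by $q'\in(1,2)$.

For $F_\tau\ge0$ and $\omega\ge0$, Jensen's inequality and (1) give
$$\iint(K_\tau F_\tau)^{q'}\omega\,d\nu\,dz\lesssim\iint F_\tau^{q'}\,K_\tau\omega\,d\nu\,dz\lesssim\int\Big(\int F_\tau^{q'}d\nu\Big)\mathcal M\omega\,dz.$$
Apply Hölder's inequality and the maximal theorem, and take the supremum over $\omega$ in the unit ball of $L^{(2/q')'}$. ∎

Fix a normalised kernel $\varphi$ whose factors are even, non-negative and supported in $\{|v_i|\le1/L\}$.

**Lemma 2.** *Let $X,Y\ge0$ be Borel functions with $Y\in L^p$. For $\lambda>0$ put*
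$$E=\{Y\le\lambda\},\qquad W_\tau=\varphi_\tau1_E,\qquad E'=\{z:W_\tau(z-\tau v)\ge\tfrac12\text{ for all }\tau\text{ and all }v\in B\}.$$
*If $\int_{E'}X^2\lesssim\int_EY^2+\lambda^2|E^c|$ for all $\lambda$, then $\|X\|_p\lesssim\|Y\|_p$.*

*Proof.* For $v\in B$ we have $\varphi(\cdot-v)\lesssim K$, so
$$1-W_\tau(z-\tau v)=\varphi_\tau1_{E^c}(z-\tau v)\lesssim\mathcal M1_{E^c}(z).$$
Hence $\mathcal M1_{E^c}\gtrsim1$ off $E'$, and the $L^2$ bound for $\mathcal M$ gives $|(E')^c|\lesssim|E^c|$. By Chebyshev's inequality on $E'$,
$$|\{X>\lambda\}|\lesssim|\{Y>\lambda\}|+\lambda^{-2}\int_{\{Y\le\lambda\}}Y^2 .$$
Integrate against $\lambda^{p-1}d\lambda$, using $p<2$. ∎

## 3. Changing the kernel

For $j=(j_1,j_2)\in\mathbb N_0^2$ write $|j|=j_1+j_2$ and $\tau_j=(2^{-j_1}t,2^{-j_2}s)$.

**Lemma 3.** *Let $\phi$ be any normalised kernel and $\theta$ any kernel. For all $h\in L^1$ and all $\tau$,*
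$$(P_\tau\theta_\tau h)^r\lesssim\sum_{j\in\mathbb N_0^2}2^{-|j|}K_\tau(|\phi_{\tau_j}h|^r).$$
*The constant is uniform when the factors of $\theta$ range over bounded subsets of $\mathcal S$.*

*Proof.* We first expand $\theta$ in terms of $\phi$. Choose $\rho\in C_c^\infty(V_i)$ equal to $1$ near $0$ and supported in a ball about $0$ on which $|\widehat{\phi^i}|\ge\frac12$. Put $\rho_0=\rho$ and $\rho_l=\rho(2^{-l}\cdot)-\rho(2^{1-l}\cdot)$ for $l\ge1$, so that $\sum_l\rho_l=1$. Define
$$\widehat{\eta^{i,l}}=\widehat{\theta^i}\cdot\frac{\rho_l}{\widehat{\phi^i}(2^{-l}\cdot)} .$$
Each derivative of the fraction is bounded uniformly in $l$. For $l\ge1$ the fraction is supported where $|\xi|\approx2^l$. So each Schwartz seminorm of $\eta^{i,l}$ is $O(2^{-Nl})$. With $\eta^j(v)=\eta^{1,j_1}(v_1)\eta^{2,j_2}(v_2)$, we obtain
$$\theta_\tau h=\sum_j\eta^j_\tau\phi_{\tau_j}h,\qquad|\eta^j(v)|\lesssim2^{-N|j|}\langle v\rangle^{-N}.\tag2$$
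The series converges uniformly, since $\|\phi_{\tau_j}h\|_\infty\lesssim2^{d|j|}t^{-d}\|h\|_1$ and $N>d$.

Fix $z$ and $\tau$, and set
$$b(j,v)=2^{-N|j|}\langle v\rangle^{-N}|\phi_{\tau_j}h(z-\tau v)|,\qquad \beta=\sup_{j,v}b(j,v),\qquad I=\sum_j2^{d|j|}\int_Vb(j,v)\,dv.$$
The same $L^\infty$ bound shows that $\beta<\infty$.

Apply (2) at the scale $\tau_k$ and the point $z-\tau w$. If $u$ is the integration variable, substitute $v=w+(2^{-k_1}u_1,2^{-k_2}u_2)$. Then $du\le2^{d|k|}dv$ and $\langle v\rangle\le\langle w\rangle\langle u\rangle$, so
$$2^{-N|k|}\langle w\rangle^{-N}|\theta_{\tau_k}h(z-\tau w)|\lesssim\sum_j2^{d|k|}\int_Vb(j+k,v)\,dv\le I.\tag3$$
The case $\theta=\phi$ gives $\beta\lesssim I$.

Let $\Sigma$ be the right side of the lemma, evaluated at $z$. Since $b\le\beta^{1-r}b^r$ and $Nr=d+1$, we have $I\le\beta^{1-r}\Sigma$. As $\beta$ is finite, it follows that $\beta^r\lesssim\Sigma$, and hence $I^r\lesssim\Sigma$. Now use (3) with $k=0$. ∎

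Let $H$ be the normalised Gaussian kernel, $\widehat{H^i}(\xi)=e^{-|\xi|^2/2}$. With $\nabla_i$ the gradient along $V_i$, put
$$D^i_t=t\nabla_iH^i_t,\qquad D_\tau=D^1_tD^2_s.$$
Thus $D_\tau f$ has $dm$ components $D^\alpha_\tau f$.

**Corollary 4.** *Let $f\in L^1$, let $\theta$ be any kernel and let $\phi$ be any normalised kernel. Then*

- (a) $\|\mathcal N_\theta f\|_p\lesssim\|M^{\rm dy}_\phi f\|_p$;
- (b) $[P_\tau\theta_\tau\psi_\tau f]\lesssim\min(\|g_Ff\|_p,\|S_Ff\|_p)$;
- (c) $\max(\|g_Ff\|_p,\|S_Ff\|_p)\lesssim[D_\tau f]$.

*Proof.* (a) Any scale $\tau'$ has the form $(\delta_1t,\delta_2s)$, with $\tau=(t,s)$ dyadic and $\delta_i\in(\frac12,1]$. Then $P_{\tau'}\le P_\tau$. Also $\theta_{\tau'}=\tilde\theta_\tau$, where the factors of $\tilde\theta$ stay in bounded subsets of $\mathcal S$. Lemma 3 and (1) therefore give
$$(\mathcal N_\theta f)^r\lesssim\mathcal M\big((M^{\rm dy}_\phi f)^r\big).$$
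Take $L^2$ norms.

(b) Apply Lemma 3 to $h=\psi_\tau f$, choosing its normalised kernel so that $\widehat{\phi^i}=1$ on $\{|\xi|\le L\}$. Then $\phi_{\tau_j}h=h$ for every $j$. Since $K\lesssim K*1_B$ on $V$, Hölder's inequality gives
$$(P_\tau\theta_\tau h)^r\lesssim K_\tau(|h|^r)\lesssim K_\tau A_\tau(|h|^r)\lesssim K_\tau\big((A_\tau|h|^2)^{r/2}\big).$$
Lemma 1, applied with the second and with the last expression, gives the two bounds.

(c) By (1), both norms are $\lesssim[P_\tau\psi_\tau f]$. The factorisation
$$\widehat{\psi^i}(\xi)=\Big(-\mathrm i\xi\,|\xi|^{-2}e^{|\xi|^2/2}\,\widehat{\psi^i}(\xi)\Big)\cdot\Big(\mathrm i\xi\,e^{-|\xi|^2/2}\Big)$$
shows that $\psi_\tau=\sum_\alpha\theta^\alpha_\tau D^\alpha_\tau$ for certain kernels $\theta^\alpha$. Apply Lemma 3 with $h=D^\alpha_\tau f$ and $\phi=H$, and then Lemma 1:
$$[P_\tau\psi_\tau f]^r\lesssim\sum_j2^{-|j|}[H_{\tau_j}D_\tau f]^r .$$
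With $c_l=(1+4^{-l})^{1/2}$, the semigroup law gives $|H_{\tau_j}D_\tau f|\le|D_{(c_{j_1}t,\,c_{j_2}s)}f|$. Since $\nu$ is invariant under dilation of each variable, $[H_{\tau_j}D_\tau f]\le[D_\tau f]$. ∎

## 4. The maximal function controls the square function

Let $Q^i(v)=(\nabla\varphi^i(v),\,-v\varphi^i(v))$ for $v\in V_i$. This vector-valued function is supported in the unit ball. Its integral is zero, because $\varphi^i$ is even.

We adjoin the scale $0$ by declaring $H^i_0$ and $Q^i_0$ to be the identity operator. Let $\mu$ be the measure on $[0,\infty)$ consisting of $dt/t$ and a unit mass at $0$.

**Lemma 5.** *For real $h\in L^2(\mathbb R^d)$, real $\omega\in L^\infty(\mathbb R^d)$ and $i=1,2$,*
$$\int_0^\infty\!\!\int|D^i_th|^2\,|\varphi^i_t\omega|^2\,dz\,\frac{dt}t\le9\int_{[0,\infty)}\int|H^i_th|^2\,|Q^i_t\omega|^2\,dz\,d\mu(t).$$

*Proof.* All spatial derivatives are along $V_i$. Put $u=H^i_th$, $W=\varphi^i_t\omega$ and $Z=(-v\varphi^i)_t\,\omega$. Differentiating the convolution kernels gives
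$$t\partial_tu=t^2\Delta u,\qquad t\partial_tW=t\operatorname{div}Z,\qquad Q^i_t\omega=(t\nabla W,Z).$$
Locally uniformly in $t>0$, the function $u$ and its derivatives are bounded in $L^2$, while $W$, $Z$ and their derivatives are bounded in $L^\infty$. So we may differentiate $e(t)=\int u^2W^2dz$ and integrate by parts.

With $\mathbf a=Wt\nabla u$, $\mathbf b=ut\nabla W$ and $\mathbf c=uZ$, we get
$$\begin{aligned}-te'(t)&=2\int\Big(t\nabla(uW^2)\cdot t\nabla u+t\nabla(u^2W)\cdot Z\Big)\\&=\int\Big(2|\mathbf a|^2+4\,\mathbf a\cdot(\mathbf b+\mathbf c)+2\,\mathbf b\cdot\mathbf c\Big)\\&\ge\int|\mathbf a|^2-9\int\big(|\mathbf b|^2+|\mathbf c|^2\big).\end{aligned}$$
As $t\to0$, $u\to h$ in $L^2$ and $W\to\omega$ boundedly almost everywhere. Hence $e(t)\to\int h^2\omega^2$. Integrate the inequality against $dt/t$ and use $e\ge0$. ∎

**Proposition 6.** *For $f\in L^1$, $[D_\tau f]\lesssim\|M^+_Hf\|_p$.*

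*Proof.* We may assume that $f$ is real and the right side is finite. The functions $f_\varepsilon=H_{(\varepsilon,\varepsilon)}f$ satisfy $M^+_Hf_\varepsilon\le M^+_Hf$, and $D_\tau f_\varepsilon\to D_\tau f$ pointwise as $\varepsilon\to0$. By Fatou's lemma we may therefore assume $f\in L^1\cap C_0\subset L^2$. Then $H_\tau f(z)$ is continuous in $(z,\tau)\in\mathbb R^d\times[0,\infty)^2$.

We use Lemma 2 with
$$X=\Big(\int|D_\tau f|^2d\nu\Big)^{1/2},\qquad Y=\mathcal N_Hf.$$
By Corollary 4(a), $\|Y\|_p\lesssim\|M^+_Hf\|_p$.

Apply Lemma 5 twice, componentwise. First take $i=1$ and $(h,\omega)=(D^2_sf,\varphi^2_s1_E)$. Then, after commuting the operators, take $i=2$ and $(h,\omega)=(H^1_tf,Q^1_t1_E)$. With $Q_\tau=Q^1_tQ^2_s$, this gives
$$\frac14\int_{E'}X^2\le\iint|D_\tau f|^2W_\tau^2\,dz\,d\nu\le81\iint|H_\tau f|^2\,|Q_\tau1_E|^2\,dz\,d(\mu\times\mu)(\tau).$$
The point $\tau=(0,0)$ contributes $\int_Ef^2\le\int_EY^2$ to the last integral. For every other $\tau$ we have two facts.

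- If $Q_\tau1_E(z)\ne0$, then $z-\tau v\in E$ for some $v\in B$. So $|H_\tau f(z)|\le4^N\lambda$. Indeed, $|H_\tau f(z_0+\tau v)|\le4^NY(z_0)$ holds for all $z_0$ by (1), and extends by continuity to $t=0$ or $s=0$.
- Since $Q_\tau1=0$, we have $Q_\tau1_E=-Q_\tau1_{E^c}$.

Hence these $\tau$ contribute at most
$$4^{2N}\lambda^2\int\|Q_\tau1_{E^c}\|_2^2\,d(\mu\times\mu)\lesssim\lambda^2|E^c|.$$
The last step follows from Plancherel's theorem and $|\widehat{Q^i}(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$. Lemma 2 finishes the proof. ∎

## 5. The square function controls the maximal function

Define kernels $\sigma$, $\theta$ and $\Phi$ by
$$\sigma^i=\Delta\varphi^i,\qquad \widehat{\theta^i}=\overline{\widehat{\psi^i}}\,\big/\,\widehat{\sigma^i},\qquad\widehat{\Phi^i}(\xi)=1-\int_0^1|\widehat{\psi^i}(t\xi)|^2\frac{dt}t .$$
For $|\xi|\le L$ we have $\widehat{\varphi^i}(\xi)=\int\varphi^i(v)\cos(v\cdot\xi)\,dv\ge\cos1$. So $\widehat{\sigma^i}$ has no zeros on the support of $\widehat{\psi^i}$, and $\widehat{\theta^i}$, extended by zero, is in $C_c^\infty$.

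The function $\widehat{\Phi^i}$ is smooth and takes values in $[0,1]$. It equals $1$ for $|\xi|\le1/L$ and $0$ for $|\xi|\ge L$. In particular, $\Phi$ is a normalised kernel.

For $a,b\in2^{\mathbb Z}$ and a family $F=(F_\tau)$, set
$$T_{a,b}F=\int_{t>a,\ s>b}\sigma_\tau F_\tau\,d\nu(\tau).$$

**Lemma 7.** *If $F\in L^2(dz\,d\nu)$ vanishes for $\tau$ outside a compact subset of $(0,\infty)^2$, then*
$$\Big\|\sup_{a,b}|T_{a,b}F|\Big\|_2^2\lesssim\int\|F_\tau\|_2^2\,d\nu,$$
*with a constant independent of that subset.*

*Proof.* Put $\kappa^i_0(t,\xi)=\widehat{\sigma^i}(t\xi)$ and, for $a\in2^{\mathbb Z}$,
$$\kappa^i_a(t,\xi)=\big(1_{t>a}-\widehat{\Phi^i}(a\xi)\big)\,\widehat{\sigma^i}(t\xi).$$
Let $\xi\ne0$. The bracket is bounded by $1$ in absolute value. It vanishes unless
$$\min\big(t,1/(L|\xi|)\big)\le a\le\max\big(t,L/|\xi|\big),$$
which leaves $O(1+|\log(t|\xi|)|)$ dyadic values of $a$. Since $|\widehat{\sigma^i}(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$,
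$$\sum_{a\in\{0\}\cup2^{\mathbb Z}}\int_0^\infty|\kappa^i_a(t,\xi)|^2\frac{dt}t\lesssim\int_0^\infty(1+|\log u|)\min(u,u^{-1})^2\frac{du}u<\infty .$$

For $a,b\in\{0\}\cup2^{\mathbb Z}$ define
$$\widehat{U_{a,b}}(\xi)=\int\kappa^1_a(t,\xi)\,\kappa^2_b(s,\xi')\,\widehat{F_\tau}(\xi)\,d\nu,\qquad U=\Big(\sum_{a,b}|U_{a,b}|^2\Big)^{1/2}.$$
By Cauchy–Schwarz in $\tau$ and Plancherel's theorem, $\|U\|_2^2\lesssim\int\|F_\tau\|_2^2\,d\nu$.

For $a\in2^{\mathbb Z}$ we have $1_{t>a}\widehat{\sigma^i}(t\xi)=\kappa^i_a+\widehat{\Phi^i}(a\xi)\kappa^i_0$. Using this in both parameters gives
$$T_{a,b}F=U_{a,b}+\Phi^1_aU_{0,b}+\Phi^2_bU_{a,0}+\Phi^1_a\Phi^2_bU_{0,0}.$$
Thus $\sup_{a,b}|T_{a,b}F|\lesssim U+M_1U+M_2U+M_1M_2U$ almost everywhere. Apply the maximal theorem. ∎

**Proposition 8.** *For $f\in L^1$, $\|M^{\rm dy}_\Phi f\|_p\lesssim[P_\tau\theta_\tau\psi_\tau f]$.*

*Proof.* Assume the right side is finite. Put $F_\tau=\theta_\tau\psi_\tau f$ and $F^l_\tau=1_{[1/l,\,l]^2}(\tau)F_\tau$. The Fourier transform of $T_{a,b}F^l$ is
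$$\hat f(\xi)\int_{[1/l,\,l]^2\cap\{t>a,\ s>b\}}|\widehat{\psi^1}(t\xi)|^2\,|\widehat{\psi^2}(s\xi')|^2\,d\nu .$$
As $l\to\infty$, the integral increases for almost every $\xi$ to the integrable function $\widehat{\Phi^1}(a\xi)\widehat{\Phi^2}(b\xi')$. Since $\hat f$ is bounded,
$$T_{a,b}F^l\to\Phi_{(a,b)}f\quad\text{pointwise}.\tag4$$

We use Lemma 2 with
$$X=M^{\rm dy}_\Phi f,\qquad Y=\Big(\int(P_\tau F_\tau)^2d\nu\Big)^{1/2}.$$
Let $G^l_\tau=F^l_\tau1_{\{W_\tau\ge1/2\}}$. Since $\sigma$ is supported in $B$, the definition of $E'$ gives $T_{a,b}F^l=T_{a,b}G^l$ on $E'$. By (4), Fatou's lemma and Lemma 7,
$$\int_{E'}X^2\le\liminf_{l\to\infty}\Big\|\sup_{a,b}|T_{a,b}G^l|\Big\|_2^2\lesssim\iint|F_\tau|^2\,W_\tau\,dz\,d\nu .$$
By the symmetry of $\varphi_\tau$ and (1), the last integral equals
$$\int_E\int\varphi_\tau(|F_\tau|^2)\,d\nu\,dz\lesssim\int_EY^2 .$$
Lemma 2 finishes the proof. ∎

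## 6. Proof of the Theorem

If $|x|\le t$ and $|y|\le t+s$, then $(x,y)=\tau v$ with
$$v_1=\Big(\frac xt,\frac y{t+s}\Big),\qquad v_2=\Big(0,\frac y{t+s}\Big),\qquad\langle v\rangle\le5.$$
Hence $M^{\rm dy}_\phi f\le M^+_\phi f\le M^*_\phi f\le5^N\mathcal N_\phi f$. Therefore
$$\begin{aligned}
\|M^+_\phi f\|_p\le\|M^*_\phi f\|_p&\lesssim\|M^{\rm dy}_\Phi f\|_p&&\text{Corollary 4(a)}\\
&\lesssim\min(\|g_Ff\|_p,\|S_Ff\|_p)&&\text{Proposition 8, Corollary 4(b)}\\
&\le\max(\|g_Ff\|_p,\|S_Ff\|_p)\\
&\lesssim\|M^+_Hf\|_p&&\text{Corollary 4(c), Proposition 6}\\
&\lesssim\|M^+_\phi f\|_p&&\text{Corollary 4(a)}.
\end{aligned}$$
No step assumes that its left side is finite. This proves the Theorem. ∎

## 7. Supplement: Riesz transforms

The atomic and Riesz transform characterisations are separate theorems of [HLLW], and neither was used above. I do not reprove the atomic one. The Riesz characterisation follows quickly in the form below.

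Let $R^i_j$, $j\ge1$, be the Riesz transforms along $V_i$, and let $R^i_0$ be the identity. For $f\in L^1$, define the distribution $R^1_jR^2_kf$ by multiplying $\hat f$ by the symbol. Its $L^1$ norm is taken to be $\infty$ if it is not an integrable function.

**Corollary 9.** *For $f\in L^1$,*
$$\|g_Ff\|_1\approx\sum_{j=0}^{d}\sum_{k=0}^m\|R^1_jR^2_kf\|_1 .$$

The statement in [HLLW] omits the terms with exactly one index equal to $0$, although the proof in its §3.3 uses them. I claim only the version stated here.

*Proof.* Suppose $g_Ff\in L^1$, and let $R=R^1_jR^2_k$. In the proof of Proposition 8, replace the factors of $\theta$ by $R^1_j\theta^1$ and $R^2_k\theta^2$. These are Schwartz functions, because $\widehat{\theta^i}$ vanishes near $0$. The limit in (4) becomes $\Phi_{(a,b)}Rf$, and nothing else changes. With Corollary 4(b) we obtain
$$\|M^{\rm dy}_\Phi Rf\|_1\lesssim\|g_Ff\|_1.$$
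As $a\to0$ dyadically, $\Phi_{(a,a)}Rf\to Rf$ in $\mathcal S'$, and these functions are dominated by $M^{\rm dy}_\Phi Rf\in L^1$. So $Rf\in L^1$, with the same bound.

For the converse we follow [HLLW]. We quote two classical one-parameter facts about the Poisson kernel $\Pi_t$ on $\mathbb R^\ell$.

- If $(\ell-1)/\ell<q<1$ and $R_jh\in L^1$ for $0\le j\le\ell$, then $|\Pi_t*h|^q\lesssim\Pi_t*\sum_{j=0}^\ell|R_jh|^q$. This is due to Stein and Weiss; see [St, III.4.2].
- There is $\gamma\in L^1(1,\infty)$ such that $\int_1^\infty\gamma(t)\Pi_t\,dt$ is a Schwartz function of integral $1$ [St, III.1.7].

Assume the sum is finite and fix $(d-1)/d<q<1$. Apply the first fact along $V_1$ to $\Pi^2_sf$. Then apply it to each $R^1_jf$ on almost every translate of $V_2$. This is legitimate because $R^2_k$ acts slice by slice, as the partial Fourier transform shows. We get
$$\sup_{t,s}|\Pi^1_t\Pi^2_sf|^q\lesssim\mathcal M\Big(\sum_{j,k}|R^1_jR^2_kf|^q\Big).$$
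The second fact gives a normalised kernel $\phi$ with $M^+_\phi f\lesssim\sup_{t,s}|\Pi^1_t\Pi^2_sf|$. The boundedness of $\mathcal M$ on $L^{1/q}$ and the Theorem complete the proof. ∎

## References

- [Br] J. Brossard, Comparaison des "normes" $L_p$ du processus croissant et de la variable maximale pour les martingales régulières à deux indices, *Ann. Probab.* 8 (1980).
- [Ca] A. P. Calderón, An atomic decomposition of distributions in parabolic $H^p$ spaces, *Adv. Math.* 25 (1977).
- [CCLLO] P. Chen, M. G. Cowling, M.-Y. Lee, J. Li, A. Ottazzi, Flag Hardy space theory on Heisenberg groups and applications, arXiv (2021).
- [CFLY] M. G. Cowling, Z. Fan, J. Li, L. Yan, Characterizations of product Hardy spaces on stratified groups by singular integrals and maximal functions, arXiv (2022).
- [FS] C. Fefferman, E. M. Stein, $H^p$ spaces of several variables, *Acta Math.* 129 (1972).
- [GS] R. F. Gundy, E. M. Stein, $H^p$ theory for the poly-disc, *Proc. Nat. Acad. Sci. USA* 76 (1979).
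- [HLLW] Y. Han, M.-Y. Lee, J. Li, B. D. Wick, Maximal function, Littlewood–Paley theory, Riesz transform and atomic decomposition in the multi-parameter flag setting, arXiv (2016).
- [HLS] Y. Han, G. Lu, E. Sawyer, Flag Hardy spaces and Marcinkiewicz multipliers on the Heisenberg group, *Anal. PDE* 7 (2014).
- [Me] K. G. Merryfield, On the area integral, Carleson measures and $H^p$ in the polydisc, *Indiana Univ. Math. J.* 34 (1985).
- [MRS] D. Müller, F. Ricci, E. M. Stein, Marcinkiewicz multipliers and multi-parameter structure on Heisenberg (-type) groups, I, *Invent. Math.* 119 (1995).
- [Ry] V. S. Rychkov, On a theorem of Bui, Paluszyński, and Taibleson, *Proc. Steklov Inst. Math.* 227 (1999).
- [St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
- [ST] J.-O. Strömberg, A. Torchinsky, *Weighted Hardy Spaces*, Lecture Notes in Math. 1381, Springer, 1989.
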